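\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}^{\pm}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Convex projective Dehn filling from one linear relation]{Convex projective generalized Dehn filling\\ from one linear relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

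\begin{abstract}
Choi, Lee and Marquis proved that for $d=4,5,6,7$, some cusped hyperbolic Coxeter $d$-orbifold is a limit of properly convex real projective structures on its generalized Dehn fillings. We give a short proof, with one construction for all four dimensions. The fundamental polytopes are the sections of a fixed simplex by an explicit moving hyperplane, and the cusp appears when the hyperplane reaches a vertex. Apart from standard background, we use only the theorem of Tits and Vinberg.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Thurston showed that a cusped hyperbolic $3$-manifold is a limit of hyperbolic structures on its Dehn fillings. In dimension $d\geq 4$, the local rigidity theorem of Garland and Raghunathan \cite{GR} forbids this. Choi, Lee and Marquis \cite{CLM} discovered that the phenomenon reappears for certain Coxeter orbifolds, once the holonomy is allowed to leave $\mathrm{O}^+_{d,1}(\R)$ and to move in the group $\SL_{d+1}(\R)$ of automorphisms of the projective sphere $\Sp^d$. The aim of this paper is to give a direct proof of their result.

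\subsection{The main theorem}

Let $\Orb_\infty$ be a cusped hyperbolic Coxeter orbifold. A Coxeter orbifold $\Orb_m$ is an \emph{$m$-Dehn filling} of $\Orb_\infty$ if it has a ridge\footnote{\emph{Facets} and \emph{ridges} are the faces of codimension $1$ and $2$.} $R$, with dihedral local group of order $2m$, such that removing an open neighborhood of $R$ leaves an orbifold with Euclidean boundary whose interior is diffeomorphic to $\Orb_\infty$.

\begin{theointro}[Theorem A of Choi, Lee and Marquis \cite{CLM}]\label{main}
Let $d\in\{4,5,6,7\}$. There are a complete hyperbolic Coxeter $d$-orbifold $\Orb_\infty$ of finite volume, with orbifold fundamental group $W_\infty$ and holonomy $\rho_\infty: W_\infty\to \mathrm{O}^+_{d,1}(\R)$, and representations $\rho_m: W_\infty\to\SL_{d+1}(\R)$, one for each integer $m>6$, with the following properties:
\begin{enumerate}
\item The group $\rho_m(W_\infty)$ is discrete and preserves a unique\footnote{If $\Omega$ is invariant, then so is $-\Omega$. Uniqueness is therefore meant up to the antipodal map.} properly convex domain $\Omega_m\subset\Sp^d$. The action on $\Omega_m$ is properly discontinuous. It is cocompact if $d\leq 6$, and of finite covolume if $d=7$.
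\item The quotient $\Omega_m/\rho_m(W_\infty)$ is an $m$-Dehn filling $\Orb_m$ of $\Orb_\infty$. Thus the representation of $W_\infty/\ker(\rho_m)$ induced by $\rho_m$ is the holonomy of a properly convex real projective structure on $\Orb_m$.
\item For every $\gamma\in W_\infty$, we have $\rho_m(\gamma)\to\rho_\infty(\gamma)$ as $m\to\infty$.
\item In the Hausdorff topology, $\overline{\Omega_m}\to\overline{\Hy^d}$ as $m\to\infty$.
\end{enumerate}
\end{theointro}

\subsection{Strategy and novelty of the proof}

The proof in \cite{CLM} solves a determinant equation to find a Cartan matrix, obtains a polytope from an existence theorem of Vinberg, and then has to recognize that polytope. The recognition uses Vinberg's theorems on faces and the classification of $d$-polytopes with $d+2$ facets, with three different arguments for $d=4$, for $d=5$ and for $d=6,7$. The finiteness of the volume and the uniqueness of $\Omega_m$, on which the Hausdorff convergence depends, come from Theorems A and 8.2 of Marquis \cite{Mar17}. Later, Lee, Marquis and Riolo \cite{LMR} filled the cusps of a $4$-manifold using the techniques of \cite{CLM}, and Fl\'echelles and Hwang \cite{FH} generalized the two criteria of Marquis.

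\medskip

We use none of these steps. Instead, we write the polytope down. With $n=d-1$, it is the set of rays in the closed positive orthant of $\R^{n+3}$ on which
\begin{equation}\label{relation}
\sum_{i=1}^{n}(1+it)\,x_i \;=\; nt^2\,x_a+(1+nt+2nt^2)(x_b+x_c),
\end{equation}
where $t\geq 0$ is a parameter that tends to $0$ as $m\to\infty$. For $t>0$ all the coefficients are positive, so the polytope is a product of two simplices. For $t=0$ the coefficient of $x_a$ vanishes, so the ridge $x_b=x_c=0$ shrinks to a point, which is the cusp. The same formula gives the convergence of the representations. What remains is proved by two short lemmas on convex domains and, for $d=7$, by noticing that a diagonal matrix turns the unfilled cusp group into the original hyperbolic one.

\begin{rem}
Several ingredients are not new. The Coxeter groups are among those of Table 1 in \cite{CLM}. The idea of deforming the Cartan matrix along the loop of the diagram also comes from \cite{CLM}, where it is inspired by Benoist \cite{Ben06}, and so does the deduction of item (4) from uniqueness. The hyperbolic polytopes belong to the list of Tumarkin \cite{Tum}. Reading the faces of a polytope from a linear relation is the classical method of Gale diagrams, used in \cite{Tum}, and left kernels of Cartan matrices are used by Seo \cite{Seo} to parametrize Coxeter cubes. The sources of the convexity arguments are given where they occur.
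\end{rem}

\begin{rem}
The paper \cite{CLM} also computes deformation spaces, treats further families and studies relative hyperbolicity. Theorem \ref{main} does not require those results, and we do not revisit them.
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:prel} lists the facts that we quote. Section \ref{sec:domains} contains the two lemmas on convex domains. In Section \ref{sec:polytopes}, we build the polytopes, and in Section \ref{sec:geometry}, we describe the hyperbolic polytope and the cusp in dimension $7$. In Section \ref{sec:proof}, we prove Theorem \ref{main}.

\section{Preliminary}\label{sec:prel}

\subsection{Coxeter groups}\label{ss:coxeter}

A Coxeter diagram with set of nodes $S$ encodes numbers $M_{rs}$ for $r\neq s$: we have $M_{rs}=2$ if $r$ and $s$ are not joined, $M_{rs}=3$ if they are joined by an unlabeled edge, and $M_{rs}$ is the label otherwise. Its Coxeter group is generated by involutions $s\in S$, subject to $(rs)^{M_{rs}}=1$ whenever $M_{rs}<\infty$. Its Gram matrix has diagonal entries $2$ and off-diagonal entries $-2\cos(\pi/M_{rs})$. The group is finite if and only if the Gram matrix is positive definite, and then the diagram is called \emph{spherical}.

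Let $Y(p_1,p_2,p_3)$ be the unlabeled tree formed by a central node and three legs with $p_1$, $p_2$ and $p_3$ nodes. We need the following entries of the classical tables \cite{Bou}. Unlabeled paths, single edges with finite label, and the trees
$$Y(2,1,1)=\mathsf{D}_5,\qquad Y(2,1,2)=\mathsf{E}_6,\qquad Y(2,1,3)=\mathsf{E}_7$$
are spherical. The unlabeled cycles $\tilde{\mathsf{A}}_k$ and the tree $Y(2,2,2)=\tilde{\mathsf{E}}_6$ are affine: the group is infinite, the Gram matrix is positive semi-definite, and all proper subdiagrams are spherical.

\subsection{Hilbert geometry}\label{ss:hilbert}

Let $V$ be a real vector space of dimension $d+1$, and let $\Sp(V)$ be its sphere of rays $[x]$. A subset of $\Sp(V)$ is \emph{convex} if it is the set of rays of a convex cone, and \emph{properly convex} if, in addition, its closure contains no antipodal pair. A \emph{convex domain} is a non-empty open convex set.

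A properly convex domain $\Omega$ is bounded in some affine chart. Its \emph{Hilbert metric} is
$$d_\Omega(x,y)=\frac12\log\frac{|u-y|\,|u'-x|}{|u-x|\,|u'-y|},$$
where $u,x,y,u'$ lie on a line in this order and $u,u'\in\partial\Omega$. Every discrete subgroup of $\SL(V)$ that preserves $\Omega$ acts on it isometrically and properly discontinuously. Volume refers to the Busemann measure $\mu_\Omega$. It is finite on compact sets, it is the hyperbolic volume when $\Omega$ is an ellipsoid, and $\mu_{\Omega}\leq\mu_{\Omega'}$ on $\Omega'$ whenever $\Omega'\subset\Omega$. See for example \cite{Mar14}.

\subsection{The theorem of Tits and Vinberg}

\begin{theorem}[Tits \cite{Bou}; Theorems 1 and 2 of Vinberg \cite{Vin}]\label{TV}
Let $W$ be a Coxeter group with generating set $S$. Let $P\subset\Sp(V)$ be a properly convex $d$-polytope defined by linear inequalities $\alpha_s\geq 0$, $s\in S$, one for each facet. Let $h_s\in V$ be vectors with $\alpha_s(h_s)=2$. Assume that for $r\neq s$, the numbers $\alpha_r(h_s)$ and $\alpha_s(h_r)$ are both negative or both zero, with product $4\cos^2(\pi/M_{rs})$. Then:
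\begin{enumerate}
\item The reflections $\sigma_s(x)=x-\alpha_s(x)h_s$ define an isomorphism of $W$ onto a discrete subgroup $\Gamma$ of $\SL(V)$.
\item The \emph{tiles} $\gamma P$, $\gamma\in\Gamma$, have disjoint interiors and convex union. The group $\Gamma$ acts properly discontinuously on the interior $\Omega$ of this union, and $P\cap\Omega\to\Omega/\Gamma$ is a homeomorphism.
\item The stabilizer of $[x]\in P$ is generated by the $\sigma_s$ with $\alpha_s(x)=0$. It is finite if and only if $[x]\in\Omega$.
\end{enumerate}
\end{theorem}

As usual, we regard the Coxeter orbifold $\Omega/\Gamma$ as the manifold with corners $P\cap\Omega$, with ridges labeled by the $M_{rs}$. These data determine it up to orbifold diffeomorphism (see the introduction of Davis \cite{Dav}).

\section{Invariant convex domains}\label{sec:domains}

In this section, we keep the notation of Theorem \ref{TV}, and we assume that $\Gamma$ \emph{is infinite and acts irreducibly on $V$}.

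The first lemma is known: compare Proposition 4.1 of Danciger, Gu\'eritaud, Kassel, Lee and Marquis \cite{DGKLM}. In the proof below, a limit of reflections plays the role of the proximal elements of Benoist \cite{Ben00}. The second lemma is a classical argument that goes back to Vey \cite{Vey}.

\begin{lemma}\label{max}
Every $\Gamma$-invariant convex domain $\Omega'\neq\Sp(V)$ is properly convex and is contained in $\Omega$ or in $-\Omega$. In particular, $\Omega$ is properly convex.
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be the closed cones over $\overline{\Omega}$ and $\overline{\Omega'}$. The subspace $C'\cap -C'$ is invariant and is not $V$, so it is zero and $\Omega'$ is properly convex. This applies to $\Omega$, because an infinite group cannot act properly discontinuously on the whole sphere.

Call \emph{wall} the fixed hyperplane of a reflection in $\Gamma$. The boundary of each tile is covered by walls, hence:
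\begin{equation}\label{walls}
\text{a connected subset of $\Omega$ that meets no wall lies in a single tile.}
\end{equation}
There are infinitely many tiles, so by \eqref{walls} there are infinitely many reflections $g_k\in\Gamma$. By discreteness, $\|g_k\|\to\infty$. Since $g_k-\mathrm{Id}$ has rank one, a subsequence of $g_k/\|g_k\|$ converges to a map $x\mapsto\alpha(x)p$ of rank one. This map sends each of $C$ and $C'$ into itself, and $\alpha$ vanishes identically on neither. So each of these cones contains $p$ or $-p$. Replacing $\Omega'$ by $-\Omega'$ if necessary, we get $C\cap C'\neq\{0\}$. By irreducibility, the convex cone $C\cap C'$ spans $V$. It thus has non-empty interior, and $\Omega\cap\Omega'\neq\varnothing$.

Choose $y\in\Omega\cap\Omega'$ outside the countably many walls. If $\Omega'\not\subset\Omega$, then there is a segment $[y,x]\subset\Omega'$ with $[y,x)\subset\Omega$ and $x\notin\Omega$. Since $\Gamma$ acts properly discontinuously on $\Omega'$, the stabilizer of $x$ is finite, and only finitely many walls meet $[y,x]$, each in one point. By \eqref{walls}, a final portion of $[y,x)$ lies in one tile, and hence so does $x$. Now Theorem \ref{TV}(3) gives $x\in\Omega$, a contradiction.
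\end{proof}

\begin{lemma}\label{min}
Let $\Omega'\subset\Omega$ be a $\Gamma$-invariant convex domain. If $(P\cap\Omega)\setminus\Omega'$ is compact, then $\Omega'=\Omega$.
\end{lemma}

\begin{proof}
The $\Gamma$-invariant function $d_\Omega(\cdot,\Omega')$ is bounded on $P\cap\Omega$, so it is less than some constant $L$ on $\Omega$. Let $p$ be an extreme point of $\overline\Omega$. Choose $x_k\in\Omega$ tending to $p$, and $y_k\in\Omega'$ with $0<d_\Omega(x_k,y_k)<L$. Let $u_k\in\partial\Omega$ be such that $x_k\in[u_k,y_k]$. The formula for $d_\Omega$ gives $|x_k-y_k|\leq e^{2L}|x_k-u_k|$. If a subsequence of $y_k$ had a limit other than $p$, then $p$ would therefore be interior to a segment of $\overline\Omega$. So $y_k\to p$. Thus $\overline{\Omega'}$ contains every extreme point of $\overline\Omega$, and the two convex domains are equal.
\end{proof}

\section{Coxeter polytopes $P_m$}\label{sec:polytopes}

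Fix $d\in\{4,5,6,7\}$ and put $n=d-1$. Let $I=\{1,\dotsc,n\}$, $J=\{a,b,c\}$ and $S=I\sqcup J$. For $m\in\{7,8,\dotsc,\infty\}$, let $W_m$ be the Coxeter group of Figure \ref{diagram}. It is infinite, since its diagram contains a cycle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,v/.style={draw,circle,inner sep=0pt,minimum size=8.5mm,font=\scriptsize}]
\node[v] (n) at (0,0) {$n$};
\node[v] (p) at (-1.3,1) {$1$};
\node[v] (q) at (-1.3,-1) {$n-1$};
\node[v] (a) at (1.7,0) {$a$};
\node[v] (b) at (3.4,0) {$b$};
\node[v] (c) at (5.1,0) {$c$};
\draw (p)--(n)--(q);
\draw[dashed] (p) to[out=190,in=170,looseness=1.6] (q);
\draw (n)--(a)--(b);
\draw (b)--(c) node[midway,above] {$m$};
\end{tikzpicture}
\caption{The diagram of $W_m$: the cycle $1,2,\dotsc,n$ with a tail.}\label{diagram}
\end{figure}

\subsection{The computation}

The function $t\mapsto nt^2/(2+2nt+4nt^2)$ is an increasing homeomorphism of $[0,\infty)$ onto $[0,\frac14)$. As $m>6$, it takes the value $\sin^2(\pi/m)$ at a unique $t=t_m$. Moreover, $t_m>0$ for $m$ finite, and $t_m\to t_\infty=0$. We put
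$$\lambda=1+nt,\qquad q=1+nt+2nt^2,\qquad \kappa=\cos^2(\pi/m)=1-\frac{nt^2}{2q}.$$
Define an $S\times S$ matrix $A$ as follows. Its diagonal entries are $2$. For $r\neq s$, the entry $A_{rs}$ is $-1$ if $r$ and $s$ are joined and $0$ if they are not, with four exceptions:
$$A_{1n}=-\lambda,\qquad A_{n1}=-\lambda^{-1},\qquad A_{bc}=-2,\qquad A_{cb}=-2\kappa.$$
Then $A_{rs}A_{sr}=4\cos^2(\pi/M_{rs})$ for all $r\neq s$. For $m=\infty$, the matrix $A$ is the Gram matrix of $W_\infty$. Let $h_s\in\R^S$ be the $s$-th column of $A$, and let $V_m\subset\R^S$ be the hyperplane with equation \eqref{relation}. It has dimension $d+1$.

\begin{lemma}\label{span}
The vectors $h_s$, $s\in S$, lie in $V_m$ and span it.
\end{lemma}

\begin{proof}
We solve $uA=0$ for a row vector $u$. The columns $2,\dotsc,n-1$ say that $u_i=\xi+i\eta$ for all $i\in I$, with $\xi,\eta\in\R$. The next four columns give, in turn:
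$$
\begin{array}{lll}
\text{column } 1: & u_n=\lambda(2u_1-u_2), &\text{that is, } \eta=t\xi;\\[2pt]
\text{column } n: & u_a=2u_n-u_{n-1}-\lambda u_1,\quad &\text{that is, } u_a=-nt^2\xi;\\[2pt]
\text{column } a: & u_b=2u_a-u_n, &\text{that is, } u_b=-q\xi;\\[2pt]
\text{column } c: & u_c=u_b. &
\end{array}
$$
Column $b$ then reads $(nt^2-2q+2\kappa q)\xi=0$, which holds by the choice of $t$. So the linear forms that vanish on all the $h_s$ are exactly the multiples of the one defining $V_m$.
\end{proof}

\subsection{The underlying polytope}

For $T\subset S$, let $\Delta_T\subset\Sp(\R^T)$ be the simplex of non-negative rays, and let $x_T\in\R^T$ be the projection of $x\in\R^S$. We denote by $(e_s)_{s\in S}$ the canonical basis, and we define
$$P_m=\Delta_S\cap\Sp(V_m).$$
The point $o=[e_a]$ belongs to $P_m$ only for $m=\infty$. Let $R=\Delta_I\times\{[e_a]\}$ be the ridge $x_b=x_c=0$ of $\Delta_I\times\Delta_J$.

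\begin{propo}\label{shape}
The formula $[x]\mapsto([x_I],[x_J])$ defines diffeomorphisms of manifolds with corners
$$P_m\longrightarrow\Delta_I\times\Delta_J\quad(m<\infty),\qquad\quad P_\infty\setminus\{o\}\longrightarrow(\Delta_I\times\Delta_J)\setminus R,$$
which respect each of the conditions $x_s=0$.
\end{propo}

\begin{proof}
Write \eqref{relation} as $f(x_I)=g(x_J)$. The form $f$ is positive on $\Delta_I$. The form $g$ is positive on $\Delta_J$, except at $[e_a]$ when $m=\infty$. So both sides of \eqref{relation} are positive on $P_m\setminus\{o\}$, the map is well defined, and its inverse is $([y],[z])\mapsto[(g(z)\,y,\,f(y)\,z)]$.
\end{proof}

In particular, $P_m$ is a $d$-polytope with one facet $x_s=0$ for each $s\in S$, and $P_\infty$ is obtained by collapsing $R$ to the vertex $o$. Theorem \ref{TV} applies to the reflections
$$\sigma_s(x)=x-x_s\,h_s$$
of $V_m$. It provides a discrete group $\Gamma_m\cong W_m$ and a convex domain $\Omega_m\subset\Sp(V_m)$.

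The group $\Gamma_m$ acts irreducibly. Indeed, an invariant subspace that contains a vector $x$ with $x_s\neq0$ contains $h_s$. It then contains $h_r$ for every neighbor $r$ of $s$, because $A_{rs}\neq 0$. The diagram is connected, so this subspace is $V_m$ by Lemma \ref{span}. Hence Section \ref{sec:domains} applies, and $\Omega_m$ is properly convex.

\subsection{The vertices}

By Proposition \ref{shape}, the vertices of $P_m$ other than $o$ are the points $v_{ij}$ whose only non-zero coordinates are $x_i$ and $x_j$. Here $i\in I$ and $j\in J$, with $j\neq a$ if $m=\infty$. When $d=7$, we put $w=v_{3c}$.

\begin{propo}\label{vertices}
The diagram on $S\setminus\{i,j\}$ is spherical for every vertex $v_{ij}$, except for the vertex $w$ in dimension $7$, where it is $\tilde{\mathsf{E}}_6$. The points of $P_m$ outside $\Omega_m$ are exactly $o$ (if $m=\infty$) and $w$ (if $d=7$).
\end{propo}

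\begin{proof}
If $j=a$, then the diagram is the disjoint union of a path and an edge with label $m<\infty$. If $j=c$, then it consists of two paths when $i=n$, and it is $Y(2,i-1,n-1-i)$ when $i<n$. The last two legs have $n-2\leq4$ nodes in total, so this tree is a path, $\mathsf{D}_5$, $\mathsf{E}_6$ or $\mathsf{E}_7$, unless $n=6$ and $i=3$, when it is $\tilde{\mathsf{E}}_6$. If $j=b$, then the diagram consists of the isolated node $c$ and a proper subdiagram of the one found for $j=c$, so it is spherical.

The stabilizer of $o$ is infinite, since its diagram contains the cycle $I$. A point of $P_m$ that is not a vertex is interior to a face containing some $v_{ij}$, and the diagram of its stabilizer is a proper subdiagram of $S\setminus\{i,j\}$, hence spherical. We conclude by Theorem \ref{TV}(3).
\end{proof}

\section{Geometric description}\label{sec:geometry}

\subsection{The hyperbolic polytope}

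\begin{propo}\label{hyperbolic}
The domain $\Omega_\infty$ is an ellipsoid $\Hy^d$, in which $P_\infty$ has finite volume.
\end{propo}

\begin{proof}
For $m=\infty$ the matrix $A$ is symmetric, so $\langle Ay,Ay'\rangle=y^{\top}Ay'$ defines a symmetric bilinear form on its image $V_\infty$. We have $\langle h_s,x\rangle=x_s$. Hence the form is non-degenerate, and $\sigma_s$ is the orthogonal reflection along $h_s$. Summing the columns indexed by $I$ gives $\sum_{i\in I}h_i=-e_a$, so that
\begin{equation}\label{apex}
\langle e_a,x\rangle=-(x_1+\dotsb+x_n).
\end{equation}
In particular, $e_a$ is isotropic.

The common orthogonal of the $d$ vectors $h_s$, $s\neq i,j$, is the line of $v_{ij}$, so they form a basis of $v_{ij}^\perp$. By Proposition \ref{vertices}, the form is positive semi-definite on each $v_{ij}^\perp$, and positive definite on $v_{1b}^\perp$. Its signature is therefore $(d,1)$, and each $v_{ij}$ is timelike or isotropic. By \eqref{apex}, the product of $v_{ij}$ with $e_a$ is negative. So all the vertices of $P_\infty$ lie in the closure of the same component $\Hy^d$ of $\{[x]\mid\langle x,x\rangle<0\}$.

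Being the convex hull of finitely many points of $\overline{\Hy^d}$, the polytope $P_\infty$ has finite hyperbolic volume. The reflections $\sigma_s$ preserve $\Hy^d$, so $\Omega_\infty\subset\Hy^d$, and Lemma \ref{max} gives equality.
\end{proof}

The coefficient of $x_3$ in \eqref{relation} never vanishes. From now on, we identify every $V_m$ with $\R^{d+1}$ by means of the coordinates $(x_s)_{s\neq3}$.

\subsection{The remaining cusp in dimension $7$}

We control the cusp at $w$ by placing an ellipsoid inside the domain, as in Cooper, Long and Tillmann \cite{CLT} and Crampon and Marquis \cite{CM}.

\begin{propo}\label{cusp}
Let $d=7$ and $m<\infty$. Then $P_m\cap\Omega_m$ has finite volume in $\Omega_m$, and $(P_m\cap\Omega_m)\setminus\Omega'$ is compact for every $\Gamma_m$-invariant convex domain $\Omega'\subset\Omega_m$.
\end{propo}

\begin{proof}
Let $T=S\setminus\{3,c\}$ and $Q=\{[x]\in\Sp^7\mid x_s\geq0\text{ for all }s\in T\}$. In our coordinates, $w$ is the positive $x_c$-axis for every $m$. Let $D$ be the diagonal map that divides $x_1$ and $x_2$ by $\lambda$, divides $x_c$ by $\kappa$, and fixes the other coordinates. It preserves $w$ and $Q$. For $s\in T$, the reflection $\sigma_s$ involves only the entries $A_{rs}$ with $r\neq3$. Conjugation by $D$ changes $A_{16}$, $A_{61}$, $A_{cb}$ into $-1$, $-1$, $-2$, and leaves the rest of these entries unchanged. So $D\sigma_sD^{-1}$ is the corresponding generator of $\Gamma_\infty$. After moving $P_m$, $\Gamma_m$, $\Omega_m$ and $\Omega'$ by $D$, we may thus assume that $w$ has \emph{the same stabilizer $G$ in $\Gamma_m$ and in $\Gamma_\infty$}.

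\medskip

We use the paraboloid model of $\Hy^7$. The affine chart $\mathbb{A}=\{[x]\mid\langle x,w\rangle<0\}$ has coordinates $(y,z)\in\R^6\times\R$ in which $\Hy^7=\{z>|y|^2\}$ and $w$ is the point at infinity in the upward direction. The group $G$ acts affinely on $\mathbb{A}$, acts isometrically on the variable $y$, and preserves $z-|y|^2$. Hence it preserves each ellipsoid $H_k=\{z>|y|^2+k\}$.

The set $Q$ is a union of half-circles from $w$ to $-w$, and near $w$ it agrees with $P_\infty\subset\mathbb{A}\cup\{w\}$. So $Q\setminus\{\pm w\}=\Sigma\times\R$ for a compact simplex $\Sigma\subset\R^6$, and $G$ acts on $\R^6$ as the Euclidean reflection group with fundamental domain $\Sigma$. The polytope $P_m$ is a closed subset of $Q$ that avoids $-w$. Therefore $P_m\cap\Omega_m=P_m\setminus\{w\}$ is a closed subset of $\Sigma\times\R$ on which $z$ is bounded below, and
\begin{equation}\label{compact}
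(P_m\cap\Omega_m)\setminus H_k\ \text{ is compact for every }k.
\end{equation}

\medskip

We claim that $\Omega'$ contains some $H_k$. Being invariant, $\Omega'$ meets $P_m\cap\Omega_m$, so the $G$-invariant open convex set $E=\Omega'\cap\mathbb{A}$ is non-empty. Its projection to $\R^6$ is convex and invariant under a lattice of translations, hence is all of $\R^6$. A $G$-orbit in $E$ is an unbounded subset of a paraboloid $z=|y|^2+\mathrm{const}$, so it accumulates at $w$. By convexity, $E$ contains the upward vertical ray from each of its points. The open sets $\{y\mid(y,k)\in E\}$ thus increase with $k$ and cover $\R^6$, and one of them contains $\Sigma$. For this $k$ we have $\Sigma\times[k,\infty)\subset E$, and $G$-invariance gives $H_k\subset E$.

\medskip

The claim and \eqref{compact} prove the second assertion. For the first, apply the claim to $\Omega'=\Omega_m$. Then
$$\mu_{\Omega_m}(P_m\cap H_{k+1})\leq\mu_{H_k}\big((\Sigma\times\R)\cap H_{k+1}\big)=\mu_{\Hy^7}\big((\Sigma\times\R)\cap H_1\big).$$
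The last term is the volume of a hyperbolic cusp with compact cross-section, so it is finite. The rest of $P_m\cap\Omega_m$ is compact by \eqref{compact}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $6<m\leq\infty$, let $\Orb_m=\Omega_m/\Gamma_m$, and let $\rho_m$ be the composition of the natural surjection $W_\infty\to W_m$ with the isomorphism $W_m\to\Gamma_m$. By Proposition \ref{hyperbolic}, $\Orb_\infty$ is a complete hyperbolic Coxeter orbifold of finite volume, with group $W_\infty$ and holonomy $\rho_\infty$. Up to one linear change of coordinates, the same for all $m$, we have $\Gamma_\infty\subset\mathrm{O}^+_{d,1}(\R)$. Now let $m$ be finite.

\medskip

(1) We know that $\Gamma_m$ is discrete and acts properly discontinuously on the properly convex domain $\Omega_m$. If $d\leq6$, then $P_m\subset\Omega_m$ by Proposition \ref{vertices}, so the action is cocompact. If $d=7$, then it has finite covolume by Proposition \ref{cusp}. Let $\Omega'$ be any invariant properly convex domain. By Lemma \ref{max}, we have $\Omega'\subset\Omega_m$ up to the antipodal map. The set $(P_m\cap\Omega_m)\setminus\Omega'$ is compact: it is closed in $P_m$ if $d\leq6$, and Proposition \ref{cusp} applies if $d=7$. So $\Omega'=\Omega_m$ by Lemma \ref{min}.

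\medskip

(2) Let $X$ be $\Delta_I\times\Delta_J$, with the vertex $([e_3],[e_c])$ removed if $d=7$. By Propositions \ref{shape} and \ref{vertices}, we have $\Orb_m\cong X$ and $\Orb_\infty\cong X\setminus R$. The ridge $R$ has label $m$, and every other ridge has the same label in both orbifolds. The function $\tau=x_a/(x_b+x_c)$ on $\Delta_J$ gives a product decomposition
$$(\Delta_I\times\Delta_J)\setminus R\;\cong\;\Delta_I\times\Delta_{\{b,c\}}\times[0,\infty).$$
Removing from $X$ the open neighborhood $\{1<\tau\leq\infty\}$ of $R$ leaves the orbifold $\{\tau\leq1\}$. Its boundary $\{\tau=1\}$ is the Euclidean Coxeter orbifold of type $\tilde{\mathsf{A}}_{d-2}\times\tilde{\mathsf{A}}_1$, and its interior $\{\tau<1\}$ is diffeomorphic to $\Orb_\infty$. So $\Orb_m$ is an $m$-Dehn filling of $\Orb_\infty$, and its holonomy is $W_\infty/\ker(\rho_m)=W_m\to\Gamma_m$.

\medskip

(3) In the coordinates $(x_s)_{s\neq3}$, the linear form $x_3$ and the vectors $h_s$ are continuous functions of $t\geq0$. Hence so are the reflections $\sigma_s$, and $t_m\to0$.

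\medskip

(4) The space of non-empty closed subsets of $\Sp^d$ is compact, so it suffices to identify the limit $K$ of an arbitrary convergent subsequence of $(\overline{\Omega_m})_m$. Like each $\overline{\Omega_m}$, the set $K$ is convex and lies in a closed hemisphere. It is $\Gamma_\infty$-invariant by (3). An interior point of $P_\infty$ satisfies the inequalities $x_s>0$ for all small $t$, so it lies in $P_m$ for all large $m$. Hence $K$ contains $P_\infty$, and therefore $\Omega_\infty=\Hy^d$. By Lemma \ref{max}, the interior of $K$ equals $\Hy^d$, and so $K=\overline{\Hy^d}$.
\end{proof}

\begin{thebibliography}{DGKLM25}

\bibitem[Ben00]{Ben00} Y. Benoist, \emph{Automorphismes des c\^ones convexes}, Invent. Math. \textbf{141} (2000), 149--193.

\bibitem[Ben06]{Ben06} Y. Benoist, \emph{Convexes hyperboliques et quasiisom\'etries}, Geom. Dedicata \textbf{122} (2006), 109--134.

\bibitem[Bou68]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}, Hermann, Paris, 1968.

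\bibitem[CLM20]{CLM} S. Choi, G.-S. Lee and L. Marquis, \emph{Convex projective generalized Dehn filling}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 217--266; arXiv:1611.02505.

\bibitem[CLT15]{CLT} D. Cooper, D. Long and S. Tillmann, \emph{On convex projective manifolds and cusps}, Adv. Math. \textbf{277} (2015), 181--251.

\bibitem[CM14]{CM} M. Crampon and L. Marquis, \emph{Finitude g\'eom\'etrique en g\'eom\'etrie de Hilbert}, Ann. Inst. Fourier \textbf{64} (2014), 2299--2377.

\bibitem[DGKLM25]{DGKLM} J. Danciger, F. Gu\'eritaud, F. Kassel, G.-S. Lee and L. Marquis, \emph{Convex cocompactness for Coxeter groups}, J. Eur. Math. Soc. \textbf{27} (2025), 119--181.

\bibitem[Dav14]{Dav} M. W. Davis, \emph{When are two Coxeter orbifolds diffeomorphic?}, Michigan Math. J. \textbf{63} (2014), 401--421.

\bibitem[FH26]{FH} B. Fl\'echelles and S. Hwang, \emph{Projective reflection groups of finite covolume}, arXiv:2601.22067.

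\bibitem[GR70]{GR} H. Garland and M. S. Raghunathan, \emph{Fundamental domains for lattices in ($\R$-)rank $1$ semisimple Lie groups}, Ann. of Math. (2) \textbf{92} (1970), 279--326.

\bibitem[LMR22]{LMR} G.-S. Lee, L. Marquis and S. Riolo, \emph{A small closed convex projective $4$-manifold via Dehn filling}, Publ. Mat. \textbf{66} (2022), 369--403.

\bibitem[Mar14]{Mar14} L. Marquis, \emph{Around groups in Hilbert geometry}, in: Handbook of Hilbert geometry, IRMA Lect. Math. Theor. Phys. \textbf{22}, Eur. Math. Soc., 2014, 207--261.

\bibitem[Mar17]{Mar17} L. Marquis, \emph{Coxeter group in Hilbert geometry}, Groups Geom. Dyn. \textbf{11} (2017), 819--877.

\bibitem[Seo26]{Seo} Y. Seo, \emph{Projective deformation spaces of Coxeter cubes}, arXiv:2612.00069.

\bibitem[Tum04]{Tum} P. Tumarkin, \emph{Hyperbolic Coxeter $n$-polytopes with $n+2$ facets}, Math. Notes \textbf{75} (2004), 848--854.

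\bibitem[Vey70]{Vey} J. Vey, \emph{Sur les automorphismes affines des ouverts convexes saillants}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{24} (1970), 641--665.

\bibitem[Vin71]{Vin} \`E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR-Izv. \textbf{5} (1971), 1083--1119.

\end{thebibliography}

\end{document}
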